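# Diffusion of N unequal repulsive particles in a one-dimensional lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact cluster of $N$ particles with contact repulsion is released on a one-dimensional lattice, each particle having its own hopping rate. The full $N$-body probability is compared with the ordered Gaussian of the continuous theory. Their Hellinger distance is shown to be of order $N^{3/2}t^{-1/2}$, up to one logarithm, with constants independent of $N$. Lattice effects therefore last until $t\approx N^3$, long after the cluster has become dilute. For equal rates the threshold is exact: the approximation holds if and only if $t\gg N^3$. The anomalous drift and the diffusion constant of every particle follow, with errors controlled in both $N$ and $t$.

## I. Introduction

Particles that cannot overtake each other diffuse quite differently from free ones, as is observed in zeolite channels [1]. Aslangul [2] solved the smallest lattice example, that of two identical particles. Each one drifts as $t^{1/2}$, and its diffusion constant is multiplied by $1-1/\pi$. The two-body probability tends to a Gaussian restricted to the ordered sector, with lattice corrections that fade slowly.

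For $N$ identical particles, the Bethe ansatz gives the probability as a sum of $N!$ contour integrals [3,4]. Another line of work compares the system with independent walkers. Correlation functions agree up to $\ln t/\sqrt t$ [5,6], Andjel [7] proved convergence in total variation for two particles, and Landim [8] obtained Gaussian upper bounds. These estimates keep the number of particles, or the order of the correlation, fixed. Chen [9] recently approximated the whole law of many identical particles, but on tori of dimension at least two and near equilibrium.

Those methods require interchangeable particles. For unequal diffusion constants, the ordered Gaussian was written down in continuous space in [10], and the continuous two-body problem was solved in [11]. Lattice systems of this kind are known to have reflecting Brownian limits at fixed $N$ [12,13]. A tracer in an infinite stationary system was treated in [14].

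To my knowledge, none of these works determines how long an $N$-particle cluster takes to reach its continuous law, even for equal rates. Rough counting suggests two answers: the cluster is dilute for $t\gg N^2$, and its $N^2/\sqrt t$ contacts disappear for $t\gg N^4$. I show that the exponent is 3, for arbitrary rates of bounded ratio.

The general tools are borrowed: Yau's relative entropy method [15], Talagrand's transport inequality [16], the basic coupling [17], and coupling by change of measure [18]. Their combination is made uniform in $N$ by an exact identity that converts the contact terms into a one-body cubic observable.

## II. The model

The assumptions are the following.

i) There are $N\ge2$ particles, with positions in $\Omega=\{x\in\mathbb Z^N:x_1<\dots<x_N\}$. They start from a given $x^0$.

ii) Particle $j$ attempts to hop to each neighbouring site at rate $W_j$. The time unit is such that $m_j=1/W_j\in[1,\kappa]$.

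iii) An attempt onto an occupied site is rejected.

The probability $p_t$ obeys $dp_t/dt=Lp_t$, where
$$Lf(x)=\sum_{j,\pm}W_j\,\mathbf 1(x\pm e_j\in\Omega)\,[f(x\pm e_j)-f(x)].\tag{2.1}$$
This operator is symmetric, so it is also the generator. An initial law $\nu$ becomes $\nu P_t$ at time $t$. The rates are bounded and all laws used below have exponential moments, which justifies differentiating averages.

Put $(x,y)=\sum m_jx_jy_j$ and $R(x)=|x|^2=(x,x)$. The continuous density [10] and its lattice version are
$$\gamma_t(z)=\frac{e^{-R(z)/4t}}{Z^c_t}\ \text{ on }K=\{z_1\le\dots\le z_N\},\qquad \psi_t(x)=\frac{e^{-R(x)/4t}}{Z_t}\ \text{ on }\Omega .\tag{2.2}$$

Let $d_2$ be the quadratic Wasserstein distance for $|\cdot|$, $H$ the relative entropy and $d_{TV}$ the total variation distance. The Hellinger distance, defined by $d_H^2(\mu,\nu)=\sum(\sqrt\mu-\sqrt\nu)^2$, satisfies
$$d_{TV}\le d_H,\qquad d_H^2\le\min(2d_{TV},H),\qquad \mu(A)\le2\nu(A)+2d_H^2(\mu,\nu).\tag{2.3}$$
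Positive constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend on $\kappa$ only. The aim is to prove three results.

**Result 1.** *For all $N$, all $x^0$ and all $t\ge CN^2$,*
$$d_2(p_t,\gamma_t)\lesssim\mathcal E,\qquad d_H(p_t,\psi_t)\lesssim\frac{\mathcal E}{\sqrt t},\qquad \mathcal E=|x^0|+N^{3/2}\ln\frac t{N^2}.\tag{2.4}$$

Call the cluster *compact* if $|x^0|^2\le bN^3$ for a fixed $b$. A packed block centred at the origin is an example.

**Result 2.** *For a compact cluster and $t\ge CN^2$, with constants also depending on $b$,*
$$d_H(p_t,\psi_t)\ge c\min\Big(1,\frac{N^{3/2}}{\sqrt t}\Big),\qquad d_{TV}(p_t,\psi_t)\ge1-C\Big(\frac t{N^3}+\frac{N^2}t\Big).\tag{2.5}$$

**Result 3.** *For equal rates and $t\ge CN^3$, (2.4) holds with $\ln(t/N^3)$ in place of $\ln(t/N^2)$. Hence, for a compact cluster and $t\ge CN^2$, $d_{TV}(p_t,\psi_t)\to0$ if and only if $t/N^3\to\infty$.*

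### A. Exact equations for the moments

Let $c_i=\mathbf 1(x_{i+1}=x_i+1)$ indicate a contact, with $c_0=c_N=0$, and let $\Delta$ be the lattice Laplacian. A contact removes the right jump of $i$ and the left jump of $i+1$. Therefore, for any numbers $a_j$ and any function $F$,
$$L\sum_jm_ja_jF(x_j)=\sum_ja_j\Delta F(x_j)+\sum_i(a_{i+1}-a_i)\,c_i\,[F(x_i+1)-F(x_i)].\tag{2.6}$$
In particular $R-2Nt$ is a martingale. Its quadratic variation grows at a rate at most $8R+2\kappa N$, so
$$E_{p_t}R=|x^0|^2+2Nt,\qquad {\rm Var}_{p_t}R\lesssim|x^0|^2t+Nt^2\quad(t\ge1).\tag{2.7}$$

### B. Loss of memory of the initial state

Run two copies $x,x'$ with the same Poisson clocks, and put $\delta=x'-x$ and $Q=|\delta|^2$. Only a jump rejected in exactly one copy changes $\delta$.

Suppose $c_i(x)=1$ and $c_i(x')=0$, so that $\delta_{i+1}-\delta_i\ge1$. Then $\delta_i$ rises by one at rate $W_i$, and $\delta_{i+1}$ falls by one at rate $W_{i+1}$. The contribution to the drift of $Q$ is $2-2(\delta_{i+1}-\delta_i)\le0$. The opposite case is symmetric. Thus $\max|\delta_j|$ never increases, and
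$$d_2(\nu P_T,\nu'P_T)\le d_2(\nu,\nu').\tag{2.8}$$

Call three particles on consecutive sites a *triple*. The next estimate converts closeness of positions into closeness of laws. For $T\ge1$,
$$d_H^2(\nu P_T,\nu'P_T)\lesssim\frac{d_2^2(\nu,\nu')}T+q,\qquad q=\frac1T\int_0^T\nu'P_r(\text{a triple exists})\,dr.\tag{2.9}$$

To prove it, start $(x,x')$ from an optimal coupling. Let $\theta$ be the time that $x'$ has spent without a triple, stopped at $T/2$. While $\theta$ is increasing, $x'$ splits into groups, each an isolated particle or an adjacent pair.

Let $D$ be the largest $|\delta_j|$ in a group. In a pair one has $\delta_j\ge\delta_{j+1}$, so $D$ equals $\delta_j$ or $-\delta_{j+1}$. If $D>0$, the corresponding particle can reduce its discrepancy by stepping outwards, onto an empty site. An isolated particle can step either way. While $\theta$ is increasing, give $x'$ this move at the extra rate
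$$\varepsilon=\lambda D,\qquad\lambda=\frac{4\kappa}{1+T/2-\theta}.$$
The move lowers $Q$ by at least $D$, and $\sum D^2\le Q\le2\kappa\sum D^2$. It follows that $Y=Q/(1+T/2-\theta)^2$ is a supermartingale and that $\sum\varepsilon^2\le16\kappa^2Y$.

This forcing can be realized as a change of measure. Let $x'$ obey every ring of its $2N$ clocks. Let $x$ obey a ring only if an independent uniform mark is below $W_j/(W_j+\varepsilon)$, where $\varepsilon$ is the extra rate currently assigned to that clock.

- Under the law $\mathbb P_0$ with clock rates $W_j$, the copy $x'$ follows (2.1).
- Under the law $\mathbb P$ with rates $W_j+\varepsilon$, the copy $x$ follows (2.1), and the pair is the forced process above.

Given the initial pair, all rates are bounded. Girsanov's formula gives
$$H(\mathbb P|\mathbb P_0)\le\mathbb E\int_0^T\sum\frac{\varepsilon^2}{2W_j}\,dr\lesssim T\,\mathbb EY_0\lesssim\frac{d_2^2(\nu,\nu')}T .$$

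If $\theta(T)=T/2$ and $x_T\ne x'_T$, then $Y_T\ge1$. Markov's inequality gives $\mathbb P_0(\theta(T)<T/2)\le2q$. By (2.3),
$$\mathbb P(x_T\ne x'_T)\le\mathbb EY_0+4q+2H(\mathbb P|\mathbb P_0).$$
Now (2.9) follows from (2.3) and the triangle inequality through the $\mathbb P$-law of $x'_T$.

## III. The continuum limit

### A. The continuous density

Let $v$ be a polynomial vector field on $K$ with $v_i=v_{i+1}$ on each face $z_i=z_{i+1}$. Integration by parts produces no boundary term, so
$$E_{\gamma_u}(z,v)=2u\,E_{\gamma_u}\sum_j\partial_jv_j .\tag{3.1}$$
Put $M=\sum m_j$ and $X=\sum m_jz_j/M$. The choices $v_j=1,\ X,\ z_j,\ z_j^3$ give
$$EX=0,\qquad M\,EX^2=2u,\qquad E|z|^2=2Nu,\qquad E\sum z_j^4\lesssim Nu^2 .$$
By scaling, $Ez_j=A_j\sqrt u$ and ${\rm Var}\,z_j=\sigma_j^2u$. The leading lattice correction will involve the constant
$$B=\sum_jj\,m_jA_j,\qquad cN^2\le B\le CN^2.\tag{3.2}$$

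The upper bound follows from Cauchy–Schwarz. For the lower bound, take $u=1$ and write
$$B=\frac1ME\sum_{j<k}m_jm_k(k-j)(z_k-z_j)\ge\frac1{2\kappa}E\sum_{j<k}(z_k-z_j).$$
Here we used the identity $\sum_{j<k}(k-j)(z_k-z_j)=\frac N2\sum_{j<k}(z_k-z_j)$. The moments above give $E\sum_{j<k}(z_k-z_j)^2\ge cN^2$ and $E\sum_{j<k}(z_k-z_j)^4\le CN^2$. Hölder's inequality then gives $B\ge cN^2$.

From now on fix
$$a_j=\sum_{k<j}m_k-\sum_{k>j}m_k,\qquad G=\sum m_ja_jz_j^3,\qquad\ell=\sum a_jz_j .$$
Then $|a_j|\le\kappa N$ and $a_{i+1}-a_i=m_i+m_{i+1}$. Write $E_{\gamma_u}G=\alpha u^{3/2}$ and $E_{\gamma_u}\ell=\beta u^{1/2}$.

The field $v_j=\sum_km_k|z_j-z_k|(z_j+z_k/2)$ is admissible in (3.1). It satisfies $(z,v)=G$ and $\sum\partial_jv_j=2\ell+\sum_k(k-\frac{N+1}2)m_kz_k$. Therefore
$$\alpha/2-2\beta=B.\tag{3.3}$$
Finally, for any law $\nu$ with $E_\nu\sum x_j^4\lesssim Nu^2$, Cauchy–Schwarz in an optimal coupling gives
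$$u^{-1}|E_\nu G-\alpha u^{3/2}|+|E_\nu\ell-\beta u^{1/2}|\lesssim N^{3/2}d_2(\nu,\gamma_u).\tag{3.4}$$

### B. The Gaussian on the lattice

All times below are at least $s_*=C_0N^2$, with $C_0$ large in terms of $\kappa$.

*From the lattice to the cone.* For $U\in[0,1)^N$ put $\eta_j=U_1+\dots+U_j-j$. The map $(x,U)\mapsto z=x+\eta$ is a volume-preserving bijection from $\Omega\times[0,1)^N$ onto $K$. Indeed, $x$ is recovered from the integer parts of $z_1$ and of the gaps of $z$. With $U$ uniform and independent of $x$, it sends a law $\nu$ to a density $\hat\nu$.

We have $|\eta|^2\le\kappa N^3$ and $Z_u^c\propto u^{N/2}$. Comparing sums with integrals gives $Z_u\ge e^{-CN}Z^c_{u/2}$ and $Z_{2u}\le e^{CN}Z^c_{4u}$. Hence $E_{\psi_u}e^{R/8u}=Z_{2u}/Z_u\le e^{CN}$, and by Jensen's inequality
$$E_{\psi_u}e^{\lambda R}\le e^{CNu\lambda}\qquad(0\le\lambda\le1/8u).\tag{3.5}$$

Split $\eta=\bar\eta+\tilde\eta$ with $\bar\eta_j=-j/2$, so that $E|\tilde\eta|^2\lesssim N^2$. Let $\gamma'_u$ be the density on $K$ proportional to $e^{-|z-\bar\eta|^2/4u}$. Its normalization is
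$$Z'_u=\sum_xE_U\,e^{-|x+\tilde\eta|^2/4u}.$$
Jensen's inequality gives $Z'_u\ge Z_ue^{-CN^2/u}$. Since $(x,\tilde\eta)=\sum_i(U_i-\frac12)\sum_{j\ge i}m_jx_j$, Hoeffding's lemma and (3.5) give
$$Z'_u/Z_u\le E_{\psi_u}e^{\kappa N^2R/32u^2}\le e^{CN^3/u}.$$
Consequently, for every $\nu$,
$$H(\hat\nu|\gamma'_u)=H(\nu|\psi_u)+\frac{E|\tilde\eta|^2}{4u}+\ln\frac{Z'_u}{Z_u}\le H(\nu|\psi_u)+\frac{CN^3}u .$$

We use two standard facts [16] about a density $\pi\propto e^{-|z-a|^2/4u}$ on a convex set:
$$d_2^2(\mu,\pi)\le4uH(\mu|\pi),\qquad 0\le\ln E_\pi e^{(z-E_\pi z,\,v)}\le u|v|^2 .$$
The second, with $\pi=\gamma_u$ and $v=\bar\eta/2u$, gives
$$\ln(Z'_u/Z^c_u)=-B/(4\sqrt u)+O(N^3/u),\qquad H(\gamma_u|\gamma'_u)\le|\bar\eta|^2/4u.$$
The first, with $\pi=\gamma_u'$, then applies to both $\hat\nu$ and $\gamma_u$. Altogether,
$$\ln\frac{Z_u}{Z^c_u}=-\frac B{4\sqrt u}+O\Big(\frac{N^3}u\Big),\tag{3.6}$$
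$$d_2^2(\nu,\gamma_u)\lesssim uH(\nu|\psi_u)+N^3.\tag{3.7}$$

*Tails and contacts.* Put $w(y)=\cosh(y/8\sqrt s)$. For $s\le u\le2s$,
$$E_{\psi_u}\sum w(x_j)\lesssim N,\qquad E_{\psi_u}\sum c_iw(x_i)\lesssim\frac{N^2}{\sqrt s},\qquad\psi_u(\text{a triple exists})\lesssim\frac{N^3}s.\tag{3.8}$$

For the first bound, let $n(y)$ count the particles at sites $\ge y$. Shifting all of them one step to the right is a bijection onto the configurations with $y$ vacant. For $y\ge\sqrt u$ this gives
$$\psi_u(y\text{ vacant})\le E\,e^{-n(y)/2\sqrt u}\le1-\frac{En(y)}{4\sqrt u},$$
where we used $n(y)\le N\le\sqrt u$. Thus $En(y+1)\le(1-1/4\sqrt u)\,En(y)$. The left tail is treated in the same way. This proves the first bound, in fact for all $u\in[s,3s]$.

For the second, take $x$ with $c_i=1$ and shift particles $1,\dots,i$ to the left by an integer $k\in[0,\sqrt u/N)$. The map $(x,k)\mapsto x'$ is injective, and $|x'-x|^2\le\kappa u/N$. Put $u'=u(1+1/N)$. The inequality
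$$|x'|^2\le(1+1/N)|x|^2+(N+1)|x'-x|^2$$
gives $e^{-R(x)/4u}\lesssim e^{-R(x')/4u'}$. Also $w(x_i)\lesssim w(x_i')$, and $Z_{u'}\lesssim Z_u$ by (3.5). Summing over $x$ and $k$ yields
$$E_{\psi_u}c_iw(x_i)\lesssim(N/\sqrt u)\,E_{\psi_{u'}}w(x_i).$$
Opening two adjacent contacts in the same way gives $E_{\psi_u}c_ic_{i+1}\lesssim N^2/u$. Sums over $i$ complete (3.8).

### C. Evolution over one doubling of time

Start the lattice dynamics from $\psi_s$, and put $\nu_u=\psi_sP_{u-s}$. The central estimate is
$$H(\nu_u|\psi_u)\lesssim N^3/s\qquad(s\le u\le2s).\tag{3.9}$$

First apply (2.6) with constant coefficients and $F=w$. Since $\Delta w\lesssim w/s$, we get $E_{\nu_u}\sum w(x_j)\lesssim N$. Next apply it with coefficients $j$ and $F(y)=8\sqrt s\sinh(y/8\sqrt s)$, and integrate in time:
$$\int_s^{2s}E_{\nu_u}\sum c_iw(x_i)\,du\lesssim N^2\sqrt s.\tag{3.10}$$

Let $g_u=u^{-N/2}e^{-R/4u}$ and $V=(Lg_u-\partial_ug_u)/g_u$. With $y_i=x_i+\frac12$,
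$$V=\sum_j\Big[2W_j\Big(e^{-m_j/4u}\cosh\frac{m_jx_j}{2u}-1\Big)+\frac1{2u}-\frac{m_jx_j^2}{4u^2}\Big]-\sum_ic_i\Big[W_i\big(e^{-m_iy_i/2u}-1\big)+W_{i+1}\big(e^{m_{i+1}y_i/2u}-1\big)\Big].$$
The terms of order $1/u$ cancel in the first bracket. The terms linear in $y_i$ cancel in the second, because $m_jW_j=1$. Taylor's formula leaves
$$V=-\frac\Gamma{8u^2}+O\Big(s^{-2}\sum w(x_j)+s^{-3/2}\sum c_iw(x_i)\Big),\qquad\Gamma=\sum(m_i+m_{i+1})c_iy_i^2.\tag{3.11}$$

Put $S(u)=\sum\nu_u\ln(\nu_u/g_u)$. It may be differentiated termwise, since $\nu_u\ge e^{-2Ns}\psi_s$. The inequality $L\ln f\le Lf/f$ and the symmetry of $L$ give $S'(u)\le E_{\nu_u}V$. Moreover, $H(\nu_u|\psi_u)=S(u)+\ln(Z_uu^{-N/2})$, and this vanishes at $u=s$. Equations (3.6), (3.10) and (3.11) therefore give
$$H(\nu_u|\psi_u)\le\frac B4\Big(\frac1{\sqrt s}-\frac1{\sqrt u}\Big)-\int_s^u\frac{E_{\nu_r}\Gamma}{8r^2}\,dr+\frac{CN^3}s.\tag{3.12}$$

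Each of the first two terms has size $N^2/\sqrt s$, which alone would only give the threshold $N^4$. They cancel, as we now show. Take $F(y)=y^3/3-y/12$ in (2.6), so that $F(y+1)-F(y)=(y+\frac12)^2$ and $\Delta F=2y$. This gives the exact identity
$$\Gamma=L\Phi-2\ell,\qquad\Phi=\frac G3-\frac1{12}\sum m_ja_jx_j.\tag{3.13}$$
Thus $E_{\nu_r}\Gamma=\frac d{dr}E_{\nu_r}\Phi-2E_{\nu_r}\ell$.

Let $H_*$ be the supremum of $H(\nu_r|\psi_r)$ over $[s,2s]$. It is finite, because $H(\nu_r|\psi_r)\le E_{\nu_r}R/4r+\ln Z_r$. By (3.4) and (3.7),
$$E_{\nu_r}\Phi=\frac\alpha3r^{3/2}+O(s\,\xi),\qquad E_{\nu_r}\ell=\beta r^{1/2}+O(\xi),\qquad\xi=N^{3/2}\sqrt{sH_*}+N^3 .$$
Insert these in (3.12), integrating the error in $E\Phi$ by parts. By (3.3), the main part of the integral is
$$\int_s^u\frac{B\sqrt r}{8r^2}\,dr=\frac B4\Big(\frac1{\sqrt s}-\frac1{\sqrt u}\Big).$$
It cancels the first term of (3.12), leaving
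$$H_*\lesssim N^3/s+\sqrt{N^3/s}\,\sqrt{H_*}.$$
This proves (3.9).

### D. Behaviour at large times

By (3.7) and (3.9), both $\psi_sP_s$ and $\psi_{2s}$ lie within $CN^{3/2}$ of $\gamma_{2s}$ in the distance $d_2$. The contraction (2.8) then gives
$$d_2(p_{2s},\psi_{2s})\le d_2(p_s,\psi_s)+CN^{3/2}.\tag{3.14}$$
For $s\in[s_*,2s_*)$, the second moments from (2.7) and (3.5) show that $d_2(p_s,\psi_s)\lesssim|x^0|+N^{3/2}$. After $O(\ln(t/N^2))$ doublings we obtain $d_2(p_t,\psi_t)\lesssim\mathcal E$. Together with (3.7), this is the first half of (2.4).

For the second half, put $s=t/2$ and use (2.9) with $\nu=p_s$, $\nu'=\psi_s$ and $T=s$. Equations (2.3), (3.8) and (3.9) give $q\lesssim N^3/s$, so $d_H(p_t,\psi_sP_s)\lesssim\mathcal E/\sqrt t$. Also $d_H(\psi_sP_s,\psi_t)\lesssim N^{3/2}/\sqrt t$ by (3.9). This proves Result 1.

Write $\langle x_j\rangle$ and $\Delta x_j$ for the mean and standard deviation under $p_t$. The bound on $d_2$ implies
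$$\sum_jm_j\Big[\big(\langle x_j\rangle-A_j\sqrt t\big)^2+\big(\Delta x_j-\sigma_j\sqrt t\big)^2\Big]\lesssim\mathcal E^2.\tag{3.15}$$
Each particle thus has drift coefficient $A_j$ and diffusion constant $\sigma_j^2/2$. For $N=2$, the centre $X$ is independent of the half-Gaussian gap, and
$$A_1=-\frac{2W_1}{\sqrt{\pi(W_1+W_2)}},\qquad\frac{\sigma_1^2}2=W_1\Big[1-\frac{2W_1}{\pi(W_1+W_2)}\Big].$$
Equal rates give back the factor $1-1/\pi$ of [2].

### E. Persistence of lattice effects

The discrepancy between $p_t$ and $\psi_t$ is detected by $R$. In this subsection $s=u$, and $E$ denotes the average under $\psi_u$.

Put $f_j=e^{-m_jy_j/2u}$, the factor by which $\psi_u$ changes when particle $j$ steps to the right. That step gives
$$E(1-c_{j-1})(y_j-1)^2=E(1-c_j)y_j^2f_j.$$
Multiply by $a_j$ and sum over $j$:
$$E\Gamma=\sum a_jE\big[(y_j-1)^2-y_j^2f_j\big]+\sum a_iE\,c_iy_i^2(f_i-1).$$
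The bracket equals $-2x_j+m_jx_j^3/2u+O(w(x_j))$. The last sum is $O(N^3)$ by (3.8). Equations (3.3), (3.4) and (3.7) now give
$$E\Gamma=E\big[G/2u-2\ell\big]+O(N^3)=B\sqrt u+O(N^3).$$
Since $\sum_xLg_u=0$, we also have $EV=N/2u-ER/4u^2$. Comparing with (3.11) and using (3.8),
$$E_{\psi_u}R=2Nu+\tfrac12B\sqrt u+O(N^3).\tag{3.16}$$

Let $u\ge2s_*$ and $|\lambda|\le[8(\sqrt N\,u+N^3)]^{-1}$. Tilting $\psi_u$ by $e^{\lambda R}$ changes $u$ by $O(u/\sqrt N)$. By (3.16), it changes $ER$ by $O(\sqrt N\,u+N^3)$. Integrating over the tilt shows that $\ln Ee^{\lambda(R-ER)}\lesssim1$, and hence
$${\rm Var}_{\psi_u}R\lesssim Nu^2+N^6.$$

For a compact cluster and $t\ge CN^2$, equations (2.7), (3.2) and (3.16) show that the means of $R$ under $\psi_t$ and $p_t$ differ by $J\ge cN^2\sqrt t$. Both variances are $O(Nt^2+N^6)$. Chebyshev's inequality gives the second half of (2.5). Cauchy–Schwarz gives
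$$J\lesssim d_H(p_t,\psi_t)\,(J+\sqrt N\,t+N^3),$$
which is the first half. This proves Result 2.

### F. Equal rates

Let all $W_j=1$. For bounded $N$, Result 3 is contained in Result 1, so take $N$ large. It suffices to prove, for the centred packed block, that
$$d_2^2(p_t,\gamma_t)\lesssim N^3\qquad(N^3\le t\le2N^3).\tag{3.17}$$
Indeed, (2.8) then handles any $x^0$, and the iteration (3.14) can start at a time in $[N^3,2N^3)$.

Occupation variables evolving from a deterministic state are negatively associated [19]. In particular, the mean number of contacts at time $r$ is $O(N^2/\sqrt{1+r})$.

*Coupling with free walkers.* We use a coupling of the kind employed in [5,6]. Realize the process by stirring: each bond exchanges the contents of its two sites at rate one. Let $X_i$ be the stirred labels, each of which is a simple random walk.

Let $Y_i$ start at $X_i(0)$ and copy the jumps of $X_i$, with one exception. When the site to the left of $X_i$ is occupied, $Y_i$ takes its left jumps from a fresh clock. No two $Y_i$ jump together, so they are independent walks. Each $X_i-Y_i$ is a martingale, and the contact bound gives
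$$\sum_iE(X_i-Y_i)^2\lesssim N^2\sqrt t.$$

Let $n(z)$ and $n'(z)$ count the $X_i$ and the $Y_i$ at sites $\ge z$ at time $t$. Write each indicator as the final value of its heat-kernel martingale. Martingales with different labels jump together only when two particles are exchanged. For an exchange at time $r$, the products of their jumps, summed over $z$, are $O((1+t-r)^{-1/2})$. Therefore
$$\sum_zE(n-n')^2\le\sum_iE|X_i-Y_i|+C\int_0^t\frac{N^2\,dr}{\sqrt{(1+r)(1+t-r)}}\lesssim N^{9/4}.$$
Let $x,y$ be the sorted versions of $X,Y$. Then $\sum_j|x_j-y_j|=\sum_z|n-n'|$. Sites with $|z|>C\sqrt t\ln N$ contribute $O(1)$ to the mean of this sum. Cauchy–Schwarz on the other sites gives
$$E\sum_j|x_j-y_j|\lesssim N^{15/8}(\ln N)^{1/2}.\tag{3.18}$$

*Fluctuations of each rank.* This step follows the usual analysis of order statistics [20]. The function $\varphi(z)=En(z)=En'(z)$ is $N$ times the tail of a simple random walk started uniformly in the block. That law is log-concave, being a convolution of two Poisson laws (one reflected) and a uniform law. Hence $\ln\varphi$ is concave.

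Gaussian tail bounds give $\varphi(-C\sqrt t)\ge0.9N$, $\varphi(C\sqrt t)\le3N/4$ and $\varphi(C\sqrt{t\ln N})\le N^{9/10}$. By concavity, $\varphi(z-1)\ge e^h\varphi(z)$ whenever $\varphi(z)\le\Lambda$, for either of the choices
$$(\Lambda,h)=\big(N^{9/10},\,c\sqrt{(\ln N)/t}\big)\qquad\text{or}\qquad(\Lambda,h)=\big(3N/4,\,c/\sqrt t\big).$$

Consider the particle $x_{(k)}$ of rank $k\le(N+1)/2$ from the right; the left half is symmetric. Use the first choice if $k\le N^{4/5}$ and the second otherwise. Let $z_k$ be the last site with $\varphi(z_k)\ge k$. For integers $r\ge0$,
$$\varphi(z_k+1+r)\le ke^{-hr},\qquad\varphi(z_k-r)\ge\min(\Lambda,ke^{hr}).$$
Negative association gives $Ee^{\lambda n(z)}\le\exp[(e^\lambda-1)\varphi(z)]$ for all real $\lambda$. Chernoff's bound then yields
$$\mathrm{Prob}\big(|x_{(k)}-z_k|>r+1\big)\le2e^{-ck\min(hr,\,h^2r^2)}+e^{-cN^{9/10}}.$$
For $r>N^2$ use instead the exponential tails of the individual walks. It follows that
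$$E(x_{(k)}-z_k)^4\lesssim1+(kh^2)^{-2}.\tag{3.19}$$
The same holds for $y_{(k)}$, with the same $z_k$.

*Summation over ranks.* By (3.19), the ranks $k\le N^{4/5}$ contribute to $E|x-y|^2$ at most
$$C\sum_{k\le N^{4/5}}\Big(1+\frac t{k\ln N}\Big)\lesssim N^3.$$
Over the remaining ranks, $E\sum(x_j-y_j)^4\lesssim N^{26/5}$. By Hölder's inequality and (3.18), they contribute at most
$$C\big(N^{15/8}\ln N\big)^{2/3}\big(N^{26/5}\big)^{1/3}=CN^{179/60}(\ln N)^{2/3}\lesssim N^3.$$

Finally, Skorokhod embedding couples the $Y_i$ to independent centred Gaussians of variance $2t$, with mean square error $O(N^2+\sqrt t)$ each. These Gaussians, once sorted, have law $\gamma_t$, and sorting does not increase Euclidean distance. This proves (3.17).

The "if" part of Result 3 follows. The "only if" part comes from (2.5) and $d_{TV}\ge d_H^2/2$.

## IV. Conclusions

The two-body picture of [2] extends to any number of particles with unequal rates. The drift is of order $t^{1/2}$, the dispersion is asymptotically linear in $t$, and the joint law tends to the ordered Gaussian. The errors are now bounded explicitly in the size of the cluster.

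Two time scales appear. Once $t\gg N^2$, the continuous theory gives the positions with a mean square error $o(t)$ per particle. Yet throughout $N^2\ll t\ll N^3$ the laws $p_t$ and $\psi_t$ are almost mutually singular, and a single measurement of $R$ tells them apart. They merge for $t\gg N^3\ln^2N$ with arbitrary rates of bounded ratio, and exactly for $t\gg N^3$ with equal rates.

Some limitations remain. The logarithm for unequal rates comes from adding the errors of successive doublings, and I have not shown that it can be removed. The lower bound concerns the Gaussian (2.2) itself, so a corrected form might become accurate earlier. For two identical particles, the exact formulas of [2] remain more precise than (3.15).

## References

[1] V. Kukla et al., Science **272**, 702 (1996).

[2] C. Aslangul, *Diffusion of two repulsive particles in a one-dimensional lattice*, J. Phys. A **32**, 3993 (1999).

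[3] G. M. Schütz, J. Stat. Phys. **88**, 427 (1997).

[4] C. A. Tracy and H. Widom, Commun. Math. Phys. **279**, 815 (2008).

[5] P. A. Ferrari, E. Presutti, E. Scacciatelli and M. E. Vares, Stoch. Proc. Appl. **39**, 89 (1991).

[6] P. A. Ferrari, A. Galves and C. Landim, arXiv:math/9912008.

[7] E. D. Andjel, Braz. J. Probab. Stat. **27**, 227 (2013).

[8] C. Landim, arXiv:math/0505089.

[9] J. P. Chen, arXiv:2609.10304.

[10] C. Aslangul, arXiv:cond-mat/9902142.

[11] T. Ambjörnsson et al., arXiv:0803.2485.

[12] I. Karatzas, S. Pal and M. Shkolnikov, arXiv:1210.0259.

[13] V. Malyshev, M. Menshikov, S. Popov and A. Wade, arXiv:2205.14990.

[14] M. Jara and P. Gonçalves, arXiv:0804.3018.

[15] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[16] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); for strongly log-concave densities, M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001), Chap. 6.

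[17] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. VIII.

[18] M. Arnaudon, A. Thalmaier and F.-Y. Wang, Bull. Sci. Math. **130**, 223 (2006).

[19] J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[20] S. Bobkov and M. Ledoux, Mem. Amer. Math. Soc. **261**, no. 1259 (2019).
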